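\documentclass[10pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bs}{\backslash}
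\newcommand{\red}{\mathrm{red}}

\title{Commutative subgroup schemes and the torsion index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an affine algebraic group over an algebraically closed field of any characteristic, and let $t(G)$ be its Grothendieck torsion index. We prove that every commutative subgroup scheme of $G$ meets some Borel subgroup in a subgroup of index dividing $t(G)$. For finite groups of order prime to the characteristic this is the conjecture of Totaro and Wang, proved by Ofek, Reichstein and Scavia. We remove the restriction on the characteristic, and we also treat all unipotent subgroup schemes.

It follows that in characteristic $p$ a commutative or nil subalgebra of $\Lie(G)$ meets some Borel subalgebra in codimension at most $v_p(t(G))$. We also show that a homogeneous $G$-bundle on an abelian variety reduces to a Borel subgroup after an isogeny of degree dividing $t(G)$. We end with examples in which infinitesimal groups attain these bounds.
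\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

Fix an algebraically closed field $k$ of characteristic $p\ge 0$ and an affine group scheme $G$ of finite type over $k$. Subgroups are closed subgroup schemes, and intersections are scheme-theoretic. By a \emph{Borel subgroup} of $G$ we mean a Borel subgroup of $G^\circ_{\red}$. The main case is that of a connected reductive group.

A smooth connected commutative subgroup of $G$ lies in a Borel subgroup. This can fail for a general commutative subgroup, in two ways:
\begin{enumerate}
\item the subgroup may be disconnected, like $(\mathbb Z/2)^2\subset \PGL_2$ for $p\neq 2$;
\item it may be non-reduced, like $\alpha_2^2\subset \PGL_2$ for $p=2$.
\end{enumerate}
We will show that a single integer attached to $G$ controls both kinds of failure.

The \emph{index} $\ind(\cE)$ of a $G$-torsor $\cE$ over a field $K\supseteq k$ is the greatest common divisor of the degrees of its closed points. The \emph{torsion index} $t(G)$ is the least common multiple of the indices of all $G$-torsors over all such fields. It is a positive integer \cite{Gr}, \cite[Section 2]{ORS}. For reductive $G$ it depends only on the root datum. For example \cite{To1,To2},
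\[
t(\GL_n)=1,\qquad t(\PGL_n)=n,\qquad t(\SO_{2n+1})=2^n,\qquad t(E_8)=2^6\cdot 3^2\cdot 5 .
\]

\subsubsection{Commutative subgroups}

Let $A\subset G$ be a finite abelian subgroup of order prime to $p$. Totaro and Wang conjectured that $[A:A\cap T]$ divides $t(G)$ for some maximal torus $T$, and Ofek, Reichstein and Scavia proved this in \cite[Theorem 1.1]{ORS}. Their theorem leaves open the modular case, in which $p$ divides the order of $A$. Here tori must be replaced by Borel subgroups, since the subgroup $\mathbb Z/p$ of $\SL_2$ meets every torus trivially. Our first result settles this case, and it does not require $A$ to be finite.

For a subgroup $A'\subset A$, we write $[A:A']$ for the length of the scheme $A/A'$ if this scheme is finite, and we put $[A:A']=\infty$ otherwise.

\begin{theorem}\label{thm:main}
Let $A\subset G$ be a commutative subgroup, or more generally the direct product of a unipotent group and a diagonalizable group. Then there is a Borel subgroup $B$ of $G$ such that
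\[
[A:A\cap B]\quad\text{divides}\quad t(G).
\]
Moreover, $B$ can be chosen so that $[A:A\cap B]$ divides $[A:A\cap B']$ for every Borel subgroup $B'$ for which the latter index is finite.
\end{theorem}

\begin{remark}
A finite subgroup of $B$ of order prime to $p$ lies in a maximal torus of $B$. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.1]{ORS}. We do not use that result in the proof.
\end{remark}

A Borel subgroup has a fixed point on every nonempty proper $G$-scheme. We may therefore read the theorem as a form of Borel's fixed point theorem for groups which need not be smooth or connected.

\begin{corollary}
Let $A\subset G$ be as in Theorem \ref{thm:main}. On every nonempty proper $k$-scheme with an action of $G$, the group $A$ has a finite orbit of length dividing $t(G)$.
\end{corollary}

\subsubsection{Trigonalizable subgroups and their generic torsors}

A group is \emph{trigonalizable} if each of its nonzero representations contains a stable line. The groups in Theorem \ref{thm:main} have this property. For a trigonalizable subgroup $A\subset G$ we define its \emph{depth} by
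\[
\delta(A)=\gcd\bigl\{[A:A\cap B]\ \big|\ B\text{ a Borel subgroup of }G,\ [A:A\cap B]<\infty\bigr\}.
\]
This extends the notion used in \cite{RY2,ORS}.

Choose an embedding $G\subset\GL_n$, and let $K_A$ be the function field of the variety $A\bs\GL_n$. Pulling back the $G$-torsor $\GL_n\to G\bs \GL_n$ gives a $G$-torsor $\cE_A$ over $K_A$. It is the torsor induced from a generic $A$-torsor.

\begin{theorem}\label{thm:depth}
Let $A\subset G$ be trigonalizable. Then $[A:A\cap B]$ is finite for some Borel subgroup $B$, and
\[
\delta(A)=\ind(\cE_A).
\]
In particular, $\delta(A)$ divides $t(G)$.
\end{theorem}

\begin{remark}\label{rem:attained}
Given Theorem \ref{thm:depth}, the content of Theorem \ref{thm:main} is that a single Borel subgroup attains the greatest common divisor. This fails for some trigonalizable groups (Example \ref{ex:semidirect}). We do not know whether, for every trigonalizable $A$, some single index $[A:A\cap B]$ divides $t(G)$. It does if $A$ is finite of $p$-power order, since all the indices are then powers of $p$.
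\end{remark}

\subsubsection{Subalgebras of $\Lie(G)$}

Suppose that $p>0$. We call a subalgebra of $\Lie(G)$ \emph{nil} if it consists of nilpotent elements. If $G$ is semisimple and $p$ is not a torsion prime, that is, $p\nmid t(G)$, then every nil subalgebra lies in a Borel subalgebra. Levy, McNinch and Testerman \cite{LMT} showed that this fails at every torsion prime. Theorem \ref{thm:depth} bounds the failure in terms of the $p$-adic valuation $v_p(t(G))$.

\begin{corollary}\label{cor:lie}
Let $\fa\subset\Lie(G)$ be a commutative or nil subalgebra. Then there is a Borel subgroup of $G$ whose Lie algebra $\fb$ satisfies
\[
\dim \fa/(\fa\cap\fb)\le v_p(t(G)).
\]
\end{corollary}

For instance, in type $E_8$ and characteristic $5$, some Borel subalgebra contains a hyperplane of $\fa$. The bound is attained for $\PGL_n$ and $\SO_{2n+1}$, and for every semisimple group with $v_p(t(G))=1$ (Section \ref{sec:examples}).

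\subsubsection{Bundles on abelian varieties}

A principal bundle on an abelian variety is \emph{homogeneous} if it is isomorphic to each of its translates.

\begin{theorem}\label{thm:abelian}
Let $G$ be connected and reductive, and let $\cP$ be a homogeneous $G$-bundle on an abelian variety $Y$ over $k$. There is an isogeny $f\colon Y'\to Y$ of degree dividing $t(G)$ such that $f^*\cP$ is induced from a homogeneous bundle under a Borel subgroup. In particular, $f^*\cP$ is locally trivial for the Zariski topology.
\end{theorem}

The bound depends neither on the dimension of $Y$ nor on the characteristic.

\subsection{Earlier work and the method of proof}

\subsubsection{Subgroups of order prime to the characteristic}
Borel \cite{Bo1} discovered the relation between torsion primes and non-toral abelian subgroups, and Steinberg \cite{St} developed it for reductive groups. Reichstein and Youssin \cite{RY2} proved the bound by $t(G)$ for abelian groups of prime power order in characteristic zero, using resolution of singularities. The idea of comparing indices of subgroups with degrees of splitting fields is theirs. The proof in \cite{ORS} uses tame Galois theory over fields of iterated Laurent series, and so does not see infinitesimal groups.

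\subsubsection{Unipotent and infinitesimal subgroups}
Smooth unipotent subgroups of a connected reductive group lie in Borel subgroups by a theorem of Borel and Tits \cite{BT}. For non-reduced groups, the closest results we know are those of \cite{LMT} and Haution's fixed point theorems \cite{Ha}, in which numerical invariants prime to $p$ force certain $p$-groups to have a fixed point. These concern the existence of a fixed point, whereas we bound the length of a smallest orbit when there may be no fixed point. For $G=\PGL_n$, results related to Theorem \ref{thm:abelian} appear in \cite{Br2,Li}.

\subsubsection{The method}
We view a closed point of $\cE_A$ as an equivariant rational map from a representation of $A$ to a Hilbert scheme of points of $G/B$. The going-down argument of Koll\'ar and Szab\'o \cite[Appendix]{RY1} then produces a finite $A$-stable subscheme of $G/B$. No separability is needed, and Theorem \ref{thm:depth} follows. This gives a good Borel subgroup for each prime separately. To combine them, we use Kempf's optimal parabolic subgroups \cite{Ke}, applied to a tuple of matrices as in \cite{BMRT}, and pass to connected centralizers of semisimple elements.

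\section{Preliminaries}

\subsection{Trigonalizable groups and indices}

Unless stated otherwise, groups are affine and of finite type over $k$. We use the following facts from \cite[Chapters 14 and 16]{Mi}. A group is trigonalizable if and only if it embeds in a group of upper triangular matrices, and also if and only if it is an extension of a diagonalizable group by a unipotent group. A commutative group is the product of a unipotent group and a diagonalizable group. A unipotent group has a central series whose quotients are subgroups of $\mathbb G_a$, and it is smooth and connected if $p=0$.

\begin{lemma}\label{lem:index}
Let $A'$ be a subgroup of finite index in a group $A$.
\begin{enumerate}
\item If $N\subset A$ is normal, then $[A:A']=[A:A'N]\,[N:A'\cap N]$.
\item The group $A'$ contains every smooth connected subgroup of $A$.
\item Suppose that $p>0$ and that $A$ is a product of a unipotent group, a torus and a diagonalizable group of $p$-power order. Then $[A:A']$ is a power of $p$.
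\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $A/A'\to A/A'N$ is fppf locally a product with fibre $A'N/A'\cong N/(A'\cap N)$.

(2) An integral scheme has constant image in the finite scheme $A/A'$.

(3) The group $A$ has a normal series whose quotients are subgroups of $\mathbb G_a$, tori, or diagonalizable groups of $p$-power order. These are commutative, and their finite quotients have $p$-power order. Apply (1) and induct on the length of the series.
\end{proof}

\subsection{The scheme $G/B$}\label{ss:flag}

Let $B$ be a Borel subgroup of $G$ and put $X=G/B$. This scheme is quasi-projective, and $X_{\red}=G_{\red}/B$ is a finite union of flag varieties. Hence $X$ is projective. The stabilizers in $G$ of the $k$-points of $X$ are the groups $gBg^{-1}$ with $g\in G(k)$, and these are exactly the Borel subgroups of $G$. Thus the finite indices in the definition of $\delta(A)$ are the lengths of the finite $A$-orbits on $X$.

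Since $B$ is a successive extension of copies of $\mathbb G_a$ and $\mathbb G_m$, every $B$-torsor is locally trivial for the Zariski topology.

\subsection{Centralizers and optimal parabolic subgroups}\label{ss:kempf}

We use the following standard facts; see \cite[10.6 and 11.12]{Bo2} and \cite[A.8.10]{CGP}. The centralizer of a diagonalizable subgroup of a smooth group is smooth. The centralizer of a torus in a smooth connected group is connected. In a smooth connected solvable group, a finite subgroup of order prime to $p$ lies in a torus and has connected centralizer.

Now let $G$ be connected and reductive. A cocharacter $\lambda$ of $G$ defines a parabolic subgroup $P(\lambda)$, a Levi factor $L(\lambda)$, and a projection
\[
c_\lambda\colon P(\lambda)\to L(\lambda),\qquad g\mapsto \lim_{z\to0}\lambda(z)g\lambda(z)^{-1}.
\]

\begin{theorem}[{Kempf \cite[Theorem 3.4, Corollary 3.5]{Ke}}]\label{thm:kempf}
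Let $x$ be a $k$-point of an affine $G$-variety. Let $O$ be a closed $G$-stable subvariety which meets the closure of $G\cdot x$ and does not contain $x$. Then there is a parabolic subgroup $P$ of $G$ such that:
\begin{enumerate}
\item $P(k)$ contains the stabilizer of $x$ in $G(k)$;
\item every maximal torus of $P$ has a cocharacter $\lambda$ for which $P(\lambda)=P$ and $\lim_{z\to 0}\lambda(z)\cdot x$ exists and lies in $O$.
\end{enumerate}
\end{theorem}

\section{Finite orbits and the generic torsor}

In this section we prove Theorem \ref{thm:depth} and Corollary \ref{cor:lie}. Fixed points and stable subschemes are always meant in the scheme-theoretic sense.

\subsection{Going down}

The next argument is due to Koll\'ar and Szab\'o. We include it to check that it applies to non-reduced groups.

\begin{lemma}\label{lem:down}
Let $A$ be trigonalizable, let $V$ be a finite-dimensional representation of $A$, and let $H$ be a proper $k$-scheme with an action of $A$. Suppose there is an equivariant morphism $\varphi\colon V_0\to H$, where $V_0\subset V$ is a nonempty $A$-stable open subset. Then $A$ fixes a $k$-point of $H$.
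\end{lemma}

\begin{proof}
We induct on $\dim V$, the case $V=0$ being clear. As $V$ is integral and $H$ is separated, there is a largest open subset $V_1\subset V$ to which $\varphi$ extends, and the extension is unique.

The subset $V_1$ is stable under $A(k)$. Since it is open, the action map $A\times V_1\to V$ therefore factors through $V_1$. The two morphisms
\[
A\times V_1\to H,\qquad (a,v)\mapsto \varphi(av),\qquad (a,v)\mapsto a\varphi(v)
\]
agree on $A\times V_0$. This open subscheme is schematically dense in $A\times V_1$ by flat base change. Hence the two morphisms are equal, and $\varphi$ is equivariant on $V_1$.

The dual of $V$ contains a stable line, so $V$ contains a stable hyperplane $V'$. By the valuative criterion of properness, $V_1$ contains the generic point of $V'$. Now apply the induction hypothesis to the restriction of $\varphi$ to $V'\cap V_1$.
\end{proof}

\subsection{Finite stable subschemes}

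\begin{lemma}\label{lem:length}
Let a group $A$ act on a finite $k$-scheme $Z$. Let $x_1,\dots,x_r$ represent the $A(k)$-orbits on $Z(k)$, and let $A_i$ be the stabilizer of $x_i$. Then there are positive integers $m_i$ with
\[
\operatorname{length}(Z)=\sum_{i=1}^r m_i\,[A:A_i].
\]
\end{lemma}

\begin{proof}
Each $A(k)$-orbit supports an open and closed $A$-stable subscheme of $Z$, so we may assume $r=1$. The orbit map identifies $A/A_1$ with an $A$-stable closed subscheme of $Z$. Its ideal $I$ is nilpotent.

Each $I^j/I^{j+1}$ is an $A$-equivariant coherent sheaf on $A/A_1$. Its pullback to $A$ is equivariant for translations, and hence free. By descent, $I^j/I^{j+1}$ is locally free of constant rank on $A/A_1$. Its dimension over $k$ is thus a multiple of $[A:A_1]$. Summing over $j\geq0$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:depth}}

Put $\Omega=\GL_n$. It is open in the space $V$ of $n\times n$ matrices, on which $A$ acts linearly by left multiplication. For each subgroup $N\subset G$, the quotient $N\bs\Omega$ is a smooth integral variety. We prove the two divisibilities in turn.

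\subsubsection{The depth divides the index}
Fix a Borel subgroup $B$, let $X=G/B$, and put
\[
\cX=(A\bs\Omega)\times_{G\bs\Omega}(B\bs\Omega).
\]
Since $\Omega\to G\bs\Omega$ is a $G$-torsor, there is an isomorphism
\begin{equation}\label{eq:untwist}
\Omega\times X\xrightarrow{\ \sim\ }\Omega\times_{G\bs\Omega}(B\bs\Omega)=\Omega\times_{A\bs\Omega}\cX,
\qquad (\omega,gB)\mapsto(\omega,Bg^{-1}\omega).
\end{equation}
It carries the diagonal action of $A$ to the action on the first factor.

Suppose that $\cE_A$ has a closed point of degree $d$. Its image in the generic fibre of $\cX\to A\bs\Omega$ is a closed point of some degree $e$ dividing $d$. The closure of this point in $\cX$ is finite and flat of degree $e$ over a dense open subset of $A\bs\Omega$. Let $V_0\subset\Omega$ be the preimage of this open subset.

Pulling back by \eqref{eq:untwist}, we obtain an $A$-stable closed subscheme of $V_0\times X$ which is finite and flat of degree $e$ over $V_0$. It defines an $A$-equivariant morphism
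\[
V_0\to\Hilb^e(X).
\]
The Hilbert scheme is projective because $X$ is. By Lemma \ref{lem:down} it has an $A$-fixed point. In other words, $X$ contains an $A$-stable closed subscheme of length $e$.

By Lemma \ref{lem:length} and Section \ref{ss:flag}, the integer $e$ is a sum of finite indices $[A:A\cap B']$, where the $B'$ are Borel subgroups. Thus such finite indices exist, and $\delta(A)$ divides $e$, and hence $d$. As the closed point was arbitrary, $\delta(A)$ divides $\ind(\cE_A)$.

\subsubsection{The index divides the depth}
Let $B$ be any Borel subgroup such that $A'=A\cap B$ has finite index $d$ in $A$. The map $A'\bs\Omega\to A\bs\Omega$ is finite and flat of degree $d$, so $[K_{A'}:K_A]=d$. The map $\Spec K_{A'}\to G\bs\Omega$ factors through $B\bs\Omega$. It lifts to $\Omega$, because $B$-torsors over fields are trivial. Hence $\cE_A$ has a $K_{A'}$-point, and $\ind(\cE_A)$ divides $d$.

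This proves $\delta(A)=\ind(\cE_A)$. The latter divides $t(G)$ by definition. \qed

\subsection{Proof of Corollary \ref{cor:lie}}

Embed $G$ in $\GL_n$. Then $\fa$ stabilizes a complete flag in $k^n$, either because it consists of commuting matrices or by Engel's theorem. Let $A$ be the Frobenius kernel of the stabilizer of this flag in $G$. It is trigonalizable, and $\fa\subset\Lie(A)$.

A group of height at most one with Lie algebra of dimension $m$ has order $p^m$. For a Borel subgroup $B$ with Lie algebra $\fb$ we therefore have
\[
[A:A\cap B]=p^{\dim \Lie(A)/(\Lie(A)\cap\fb)}.
\]
The smallest of these powers of $p$ is $\delta(A)$, which divides $t(G)$. Since $\fa/(\fa\cap\fb)$ embeds in $\Lie(A)/(\Lie(A)\cap\fb)$, the corollary follows. \qed

\section{Combining the primes}

In this section we prove Theorem \ref{thm:main}. We write $\pi_0(Q)$ for the group of connected components of a group $Q$.

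\subsection{The main step}

Two commuting subgroups may each lie in a Borel subgroup without lying in a common one, as the two factors of $(\mathbb Z/2)^2\subset\PGL_2$ show. The following coprimality condition rules this out.

\begin{proposition}\label{prop:glue}
Let $\ell\neq p$ be a prime. Let $Q\subset G$ be a subgroup with $|\pi_0(Q)|$ prime to $\ell$, and let $F\subset G(k)$ be a finite $\ell$-group centralizing $Q$. If each of $Q$ and $F$ lies in a Borel subgroup, then so does $QF$.
\end{proposition}

We first deduce the theorem from this. We then prove the proposition in Sections \ref{ss:components}--\ref{ss:glue}, by degenerating $Q$ to a subgroup of a torus.

\subsection{Proof of Theorem \ref{thm:main}}

Write
\[
A=R\times F_1\times\dots\times F_m,\qquad R=U\times S\times F_0 .
\]
Here $U$ is unipotent, $S$ is a torus, and $F_0$ is diagonalizable of $p$-power order (trivial if $p=0$). For $i\ge1$, the group $F_i$ is a finite abelian $\ell_i$-group, and the $\ell_i$ are distinct primes different from $p$.

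Put $\delta=\delta(A)$. For each prime $\ell$, choose a Borel subgroup $B_\ell$ such that $[A:A\cap B_\ell]$ is finite and has the same $\ell$-adic valuation as $\delta$.

For $i\geq 1$ let $F_i'=F_i\cap B_{\ell_i}$. The index $[F_i:F_i']$ is a power of $\ell_i$, and it divides $[A:A\cap B_{\ell_i}]$ by Lemma \ref{lem:index}(1). Hence it divides $\delta$.

We next define a subgroup $R'\subset R$. If $p=0$, take $R'=R$. This group is smooth, connected and solvable, so it lies in a Borel subgroup. If $p>0$, take $R'=R\cap B_p$. By Lemma \ref{lem:index}(1) and (3), the index $[R:R']$ is a power of $p$ dividing $\delta$. By Lemma \ref{lem:index}(2), $R'$ contains $S$. The quotient $R'/S$ embeds in $U\times F_0$, whose $k$-points have $p$-power order. Thus $\pi_0(R')$ is a $p$-group.

In either case, the group $R'\times F'_1\times\dots\times F'_{i-1}$ has component group of order prime to $\ell_i$, and $F_i'$ centralizes it. Applying Proposition \ref{prop:glue} for $i=1,\dots,m$, we find a Borel subgroup $B$ containing
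\[
A'=R'\times F_1'\times\dots\times F_m'.
\]
The index $[A:A']$ is a product of pairwise coprime divisors of $\delta$, so it divides $\delta$. Hence $[A:A\cap B]$ divides $\delta$, and by the definition of $\delta$ the two are equal. Both assertions now follow from Theorem \ref{thm:depth}. \qed

\subsection{Components of centralizers}\label{ss:components}

The next lemma is a version for subgroup schemes of a familiar property of centralizers of semisimple elements; compare \cite{St}.

\begin{lemma}\label{lem:components}
Let $G$ be connected and reductive, and let $\ell\neq p$ be a prime. Let $M$ be a subgroup of a maximal torus $T$ with $|\pi_0(M)|$ prime to $\ell$. Then $|\pi_0(C_G(M))|$ is prime to $\ell$.
\end{lemma}

\begin{proof}
Put $C=C_G(M)$, and let $W_M$ be the subgroup of the Weyl group acting trivially on $M$. The maximal tori of $C^\circ$ are conjugate, so $W_M$ surjects onto $\pi_0(C)$. It suffices to show that every $w\in W_M$ whose order $n$ is a power of $\ell$ has trivial image.

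The fixed subgroup $T^w$ has character group $\Lambda/(1-w)\Lambda$, where $\Lambda$ is the character group of $T$. Suppose that $\chi\in\Lambda$ has torsion image in this quotient. Then $\sum_{j=0}^{n-1}w^j\chi=0$, and so
\[
n\chi=\sum_{j=0}^{n-1}(1-w^j)\chi\in(1-w)\Lambda .
\]
Thus $T^w$ is the product of a torus $S$ and a finite \'etale $\ell$-group.

The homomorphism $M\to T^w/S$ factors through $\pi_0(M)$ and is therefore trivial. So $M\subset S$. Any representative of $w$ lies in $C_G(S)$, which is a connected subgroup of $C$.
\end{proof}

\subsection{The case of one semisimple element}

\begin{lemma}\label{lem:one}
Let $G$ be connected and reductive, and let $\ell\neq p$ be a prime. Let $Q$ be a subgroup of a Borel subgroup, with $|\pi_0(Q)|$ prime to $\ell$. Let $s\in G(k)$ be an element of $\ell$-power order which centralizes $Q$. Then some Borel subgroup contains both $Q$ and $s$.
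\end{lemma}

\begin{proof}
\emph{Step 1: replacing $Q$ by a tuple.}
Embed $G$ in $\GL(V)$. For a subgroup $N$ of $G$, let $\langle N\rangle$ be the smallest linear subspace of $\End(V)$ containing $N$ as a subscheme. Choose a basis of $\langle Q\rangle$ and regard it as a point $x\in\End(V)^m$, on which $G$ acts by conjugation. An element of $G(k)$ fixes $x$ if and only if it centralizes $Q$.

For a cocharacter $\lambda$, the group $P(\lambda)$ is the scheme-theoretic intersection of $G$ with the sum of the nonnegative weight spaces of $\lambda$ on $\End(V)$; see \cite[Section 2.1]{CGP}. The map $c_\lambda$ is the restriction of the linear projection onto weight zero. Consequently
\[
x_\lambda=\lim_{z\to0}\lambda(z)\cdot x
\]
exists if and only if $Q\subset P(\lambda)$. In that case the entries of $x_\lambda$ span $\langle c_\lambda(Q)\rangle$.

\emph{Step 2: a degeneration which commutes with $s$.}
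By hypothesis there is a cocharacter $\mu$ such that $P(\mu)$ is a Borel subgroup containing $Q$. The point $x_\mu$ is fixed by the maximal torus $L(\mu)$. Its $P(\mu)$-orbit is thus an orbit of a smooth connected unipotent group, and is closed \cite[4.10]{Bo2}. Since $G/P(\mu)$ is complete, the orbit $O=G\cdot x_\mu$ is closed as well. Each $k$-point of $O$ is fixed by a maximal torus of $G$.

We claim that there is a cocharacter $\lambda$ commuting with $s$ such that $x_\lambda$ exists and lies in $O$. If $x\in O$, take the trivial cocharacter. Otherwise let $P$ be the parabolic subgroup given by Theorem \ref{thm:kempf}. It contains $s$, because $s$ fixes $x$. As $s$ is semisimple, it lies in a maximal torus of $P$, and this torus has a cocharacter with the required property.

\emph{Step 3: a common torus.}
We now have $Q\subset P(\lambda)$. Put $M=c_\lambda(Q)$, and let $T$ be a maximal torus fixing $x_\lambda$. Then $T$ centralizes $M$, so $M\subset C_G(T)=T$. The group $M$ is a quotient of $Q$, so $|\pi_0(M)|$ is prime to $\ell$.

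Both $s$ and the image of $\lambda$ fix $x_\lambda$, so they lie in $C=C_G(M)$. By Lemma \ref{lem:components}, they lie in $C^\circ$. The centralizer of $\lambda$ in $C^\circ$ is connected and contains $s$. Choose a maximal torus $T'$ of this centralizer containing $s$. It contains the image of $\lambda$ and is a maximal torus of $C^\circ$. It is therefore conjugate to $T$ by an element which centralizes $M$, and so $M\subset T'$.

Finally, choose a Borel subgroup $B_L$ of $L(\lambda)$ containing $T'$. Then $c_\lambda^{-1}(B_L)$ is a Borel subgroup of $G$, and it contains $Q$ and $s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:glue}}\label{ss:glue}

Both $Q$ and $F$ lie in $G^\circ_{\red}$. The Borel subgroups of this group are the preimages of those of its reductive quotient, and the hypotheses pass to the images of $Q$ and $F$. We may thus assume that $G$ is connected and reductive.

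As $F$ lies in a Borel subgroup, it lies in a maximal torus $T$. Choose generators $s_1,\dots,s_r$ of $F$ and put
\[
G_0=G,\qquad G_i=C_{G_{i-1}}(s_i)^\circ .
\]
These are connected reductive groups containing $T$.

We show by induction that $Q$ lies in a Borel subgroup of $G_i$. For $i=0$ this is the hypothesis. If it holds for $i-1$, then Lemma \ref{lem:one} gives a Borel subgroup $B$ of $G_{i-1}$ containing $Q$ and $s_i$. Hence $Q\subset C_B(s_i)$. This centralizer is smooth, connected and solvable (Section \ref{ss:kempf}), so it lies in a Borel subgroup of $G_i$.

The group $F$ is central in $G_r$, so it lies in every Borel subgroup of $G_r$. Thus $QF$ lies in a Borel subgroup of $G_r$, and hence in one of $G$. \qed

\section{Homogeneous bundles on abelian varieties}

In this section $G$ is connected and reductive. We prove Theorem \ref{thm:abelian} and a matching lower bound.

\subsection{Commutative structure groups}

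The following description is due to Brion \cite{Br1}. We recall the short argument.

\begin{lemma}\label{lem:brion}
Let $\cP$ be a homogeneous $G$-bundle on an abelian variety $Y$. There exist an exact sequence
\[
0\to N\to H\to Y\to 0
\]
of commutative algebraic groups, with $H$ smooth and connected and $N$ affine, and a homomorphism $\rho\colon N\to G$ such that $\cP\cong H\times^N G$.
\end{lemma}

\begin{proof}
Let $\cG$ be the group of automorphisms of $\cP$ which commute with $G$ and cover a translation of $Y$. As a scheme over $Y$, it parametrizes isomorphisms from $\cP$ to its translates. Since $Y$ is projective and $G$ is affine, $\cG$ is affine and of finite type over $Y$. The map $\cG\to Y$ is surjective because $\cP$ is homogeneous.

By the affinization theorem \cite[III.3.8]{DG}, $\cG$ has a smooth connected commutative normal subgroup $H$ such that $\cG/H$ is affine. The cokernel of $H\to Y$ is an abelian variety and a quotient of $\cG/H$, so it is trivial. The kernel $N$ of $H\to Y$ is affine.

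Choose a $k$-point $u$ of $\cP$ over the origin, and define $\rho$ by $n\cdot u=u\cdot\rho(n)$. Then $(h,g)\mapsto h\cdot u\cdot g$ induces a morphism of $G$-bundles $H\times^NG\to\cP$. Any such morphism is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Apply Theorem \ref{thm:main} to the commutative group $\rho(N)$. We obtain a Borel subgroup $B$ such that the index of $N'=\rho^{-1}(B)$ in $N$ divides $t(G)$.

The group $Y'=H/N'$ is smooth and connected, and $f\colon Y'\to Y$ is finite with kernel $N/N'$. Thus $Y'$ is an abelian variety and $\deg f$ divides $t(G)$. The bundle $f^*\cP\cong H\times^{N'}G$ is induced from the $B$-bundle $H\times^{N'}B$. The latter is homogeneous because $H$ acts on it, and it is locally trivial by Section \ref{ss:flag}.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $A$ be a finite subgroup of both $G$ and an abelian variety $Y_1$. Put $Y=Y_1/A$ and $\cP=Y_1\times^AG$. If $f\colon Y'\to Y$ is an isogeny such that $f^*\cP$ is induced from a homogeneous $B$-bundle, then $\delta(A)$ divides $\deg f$.
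\end{proposition}

\begin{proof}
Let $Y_2=(Y_1\times_YY')^\circ_{\red}$. It is an abelian variety, and both of its projections are isogenies. The kernel $A_2$ of $Y_2\to Y'$ is a subgroup of $A$. Computing the degree of $Y_2\to Y$ in two ways gives
\[
|A_2|\deg f=|A|\deg(Y_2\to Y_1),
\]
so $[A:A_2]$ divides $\deg f$.

We have $f^*\cP=Y_2\times^{A_2}G$. The reduction to $B$ is therefore an $A_2$-equivariant morphism $\sigma\colon Y_2\to G/B$. Choose a character of $B$ which defines an ample line bundle on $G/B$. The pullback of this line bundle by $\sigma$ is translation invariant, and hence numerically trivial. It follows that $\sigma$ is constant. Thus $A_2$ lies in a Borel subgroup, and $\delta(A)$ divides $[A:A_2]$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $p>0$. We identify subgroups of $G$ of height at most one with restricted subalgebras of $\Lie(G)$.

\begin{example}\label{ex:pgl}
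Take $G=\PGL(V)$ with $V=k[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$. The operators $x_i$ and $\partial/\partial x_i$ have scalar commutators and vanishing $p$-th powers. Their images span a commutative restricted subalgebra $\fa\subset\Lie(G)$, which corresponds to a subgroup $A\cong\alpha_p^{2m}$.

The commutator in $\End(V)$ defines a symplectic form on $\fa$. A subspace of $\fa$ lies in a Borel subalgebra exactly when it is isotropic. Indeed, a commutator of triangular matrices is nilpotent, and commuting matrices can be made triangular. Hence
\[
\delta(A)=p^m=t(G).
\]
The same argument applies to $\PGL(V\otimes k^r)$ with $r$ prime to $p$. Thus Corollary \ref{cor:lie} is sharp for every $\PGL_n$.
\end{example}

\begin{example}\label{ex:so}
Take $p=2$ and $G=\SO_{2n+1}$. The kernel $A$ of the isogeny $G\to\Sp_{2n}$ is isomorphic to $\alpha_2^{2n}$, and its Lie algebra is the sum of the short root spaces. Since $A$ is normal, it meets every Borel subgroup in a group of order $2^n$. Hence
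\[
\delta(A)=2^n=t(G).
\]
Here and in Example \ref{ex:pgl}, the group $A$ embeds in a power of a supersingular elliptic curve. By Proposition \ref{prop:lower}, the degree $t(G)$ is then needed in Theorem \ref{thm:abelian}.
\end{example}

\begin{example}
Take $G$ simply connected of exceptional type. The torsion indices \cite{To1} and the resulting bounds in Corollary \ref{cor:lie} are as follows.
\[
\begin{array}{c|ccccc}
 & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
t(G) & 2 & 6 & 6 & 12 & 2880\\
p=2 & 1 & 1 & 1 & 2 & 6\\
p=3 & 0 & 1 & 1 & 1 & 2\\
p=5 & 0 & 0 & 0 & 0 & 1
\end{array}
\]
For every semisimple group and each of its torsion primes, \cite{LMT} gives a nil subalgebra which lies in no Borel subalgebra. The bound is therefore sharp whenever it equals $1$. We do not claim that the three larger bounds in the table are sharp.
\end{example}

The last example shows that the second assertion of Theorem \ref{thm:main} does not extend to semidirect products.

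\begin{example}\label{ex:semidirect}
Take $p$ odd, $V=k[x,y]/(x^p,y^p)$ and $G=\PGL(V)^3$, with the factors indexed by the pairs $1\le i<j\le 3$. Embed $\fa=k^3\oplus k^3$ in $\Lie(G)$ by the three maps
\[
(u,v)\mapsto u_i\,\partial_x+u_j\,x+v_j\,\partial_y+v_i\,y .
\]
As in Example \ref{ex:pgl}, this defines a subgroup $\alpha_p^6\subset G$. A subspace of $\fa$ lies in a Borel subalgebra exactly when it is isotropic for the three forms
\[
\omega_{ij}(u,u')-\omega_{ij}(v,v'),\qquad\text{where }\ \omega_{ij}(u,u')=u_iu'_j-u_ju'_i .
\]
Let $s\in G(k)$ be given by $y\mapsto -y$ in each factor. It acts on $\fa$ by $(u,v)\mapsto(u,-v)$. The group $A=\alpha_p^6\rtimes\langle s\rangle$ is trigonalizable.

The diagonal $\{(u,u)\}$ is isotropic for all three forms, so some index $[A:A\cap B]$ divides $2p^3$. On the other hand, $[A:A\cap B]$ is odd exactly when $s\in B$, and such Borel subgroups exist. It follows that $\delta(A)$ divides $p^3$.

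Now suppose that $s\in B$. Then $\fa\cap\fb$ is $s$-stable, so it has the form $W_1\oplus W_2$ with $W_1,W_2\subset k^3$. All the $\omega_{ij}$ vanish on $W_1$ and on $W_2$, so each has dimension at most one. Hence $p^4$ divides $[A:A\cap B]$. Every index is thus either even or divisible by $p^4$, and none is equal to $\delta(A)$.
\end{example}

\end{document}
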